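\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Second order asymptotics: a short proof]
{A short proof of the second order asymptotics for Brownian motion
in a heavy tailed Poissonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion; Poissonian potential; parabolic Anderson model;
integrated density of states}
\subjclass[2020]{Primary 60K37; Secondary 82B44}

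\begin{abstract}
For Brownian motion killed by a Poissonian potential with tail $|x|^{-\alpha}$,
$d<\alpha<d+2$, Fukushima found two-term expansions for the moments of the
survival probability, for its almost sure decay, and for the integrated density
of states. We give an elementary proof of all three. The upper bounds come from
cutting the path into independent pieces, and use neither a large deviation
principle nor a compactification. The lower bounds come from one trial function
and a converse to Chernoff's inequality for Poisson integrals, and use no central
or local limit theorem. All dimensions and exponents are treated at once.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the probability that a Brownian particle survives for a long
time among randomly placed traps of long range. Let $(\{B_t\}_{t\ge0},P_x)$ be the
Brownian motion on $\R^d$ with transition density
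$(4\pi\kappa t)^{-d/2}e^{-|x-y|^2/(4\kappa t)}$, where $\kappa>0$. The traps form
an independent Poisson point process $(\omega=\sum_i\delta_{\omega_i},\P_\nu)$ of
intensity $\nu>0$. With $v(x)=|x|^{-\alpha}$ and $\hat v=v\wedge1$, the killing
rate and the survival probability are
\[
 V_\omega(x)=\sum_i\hat v(x-\omega_i),\qquad
 u_\omega(t,x)=E_x\left[\exp\set{-\int_0^tV_\omega(B_s)\,\d s}\right].
\]
Write $\Lambda_R=(-R,R)^d$, and let
$\lambda_{\omega,1}(U)\le\lambda_{\omega,2}(U)\le\cdots$ be the Dirichlet
eigenvalues of $-\kappa\Delta+V_\omega$ in an open cube $U$. The decay of
$u_\omega$ is tied to the integrated density of states
\begin{equation}\label{IDS}
 N(\lambda)=\lim_{R\to\infty}(2R)^{-d}\,
 \E_\nu\bigl[\#\{k:\lambda_{\omega,k}(\Lambda_R)\le\lambda\}\bigr].
\end{equation}
General accounts of the two subjects are \cite{Szn98} and \cite{CL90}.

\subsection{Early studies}
For $\alpha>d+2$, the work of Donsker and Varadhan \cite{DV75} shows that
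$-\log\E_\nu[u_\omega(t,0)]$ is asymptotic to a multiple of $t^{d/(d+2)}$. The
almost sure counterpart for compactly supported traps is due to Sznitman
\cite{Szn93}. For $d<\alpha<d+2$, Pastur \cite{Pas77} showed that the order is
$t^{d/\alpha}$ instead, with a coefficient in which $\kappa$ does not appear.

Fukushima \cite{Fuk11} found the next term, which is the ground state energy of a
harmonic oscillator, and obtained matching expansions for $u_\omega(t,0)$ itself
and for $N(\lambda)$. He later used the moment expansion to describe the
surviving paths \cite{Fuk13}. Wang \cite{Wan20} adapted part of the method to
L\'evy processes, at first order.

\subsection{Motivation and results}
The only earlier proof of these expansions known to us is the one in
\cite{Fuk11}. It has two substantial components. The moment asymptotics, and
through them all the upper bounds, are deduced from a general theorem of
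G\"artner and K\"onig \cite{GK00}, which rests on a compactification and on large
deviations for occupation measures. The remaining lower bounds require a study of
the potential under a tilted law. For $\alpha\ge2$ this consists of a central
limit theorem and a uniform approximation by a parabola. For $\alpha<2$ there is
a separate argument, based on a local limit theorem.

Our purpose is to show that both components can be dispensed with. Throughout the
paper,
\[
 d<\alpha<d+2 .
\]
Let $\sigma_d$ be the area of the unit sphere in $\R^d$, and put
\begin{gather*}
 a_1=\frac{\nu\sigma_d}{d}\,\Gamma\Bigl(\frac{\alpha-d}{\alpha}\Bigr),\qquad
 C_*=\frac{\nu\alpha\sigma_d}{2d}\,\Gamma\Bigl(\frac{2\alpha-d+2}{\alpha}\Bigr),\\
 a_2=d\sqrt{\kappa C_*}.
\end{gather*}
The following are Theorems 1--3 of \cite{Fuk11}.

\begin{theorem}\label{annealed}
For every $p\in[0,\infty)$, as $t\to\infty$,
\[
 \E_\nu[u_\omega(t,0)^p]
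 =\exp\set{-a_1(pt)^{\frac d\alpha}-(a_2+o(1))(pt)^{\frac{\alpha+d-2}{2\alpha}}}.
\]
The second coefficient satisfies
\begin{equation}\label{var}
 a_2=\inf_{\phi\in W^{1,2}(\R^d),\ \|\phi\|_2=1}
 \int\bigl(\kappa|\nabla\phi(x)|^2+C_*|x|^2\phi(x)^2\bigr)\,\d x .
\end{equation}
\end{theorem}

\begin{theorem}\label{quenched}
With $\P_\nu$-probability one, as $t\to\infty$,
\[
 u_\omega(t,0)=\exp\set{-q_1t(\log t)^{-\frac{\alpha-d}{d}}
 -(q_2+o(1))\,t(\log t)^{-\frac{\alpha-d+2}{2d}}},
\]
where
\[
 q_1=\frac d\alpha\Bigl(\frac{\alpha-d}{\alpha d}\Bigr)^{\frac{\alpha-d}{d}}
 a_1^{\frac\alpha d},\qquad
 q_2=a_2\Bigl(\frac{\alpha-d}{\alpha d}\,a_1\Bigr)^{\frac{\alpha-d+2}{2d}}.
\]
\end{theorem}

\begin{theorem}\label{Lifshitz}
As $\lambda\downarrow0$,
\[
 N(\lambda)=\exp\set{-l_1\lambda^{-\frac{d}{\alpha-d}}
 -(l_2+o(1))\lambda^{-\frac{\alpha+d-2}{2(\alpha-d)}}},
\]
where
\[
 l_1=\frac{\alpha-d}{\alpha}\Bigl(\frac d\alpha\Bigr)^{\frac{d}{\alpha-d}}
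 a_1^{\frac{\alpha}{\alpha-d}},\qquad
 l_2=a_2\Bigl(\frac{da_1}{\alpha}\Bigr)^{\frac{\alpha+d-2}{2(\alpha-d)}}.
\]
\end{theorem}

\begin{remark}
The arXiv version of \cite{Fuk11} gives $a_2$ both by \eqref{var} and by a closed
formula equal to $\sqrt{d\kappa C_*}$. The two agree only for $d=1$: by
\eqref{square} below, the closed formula lacks a factor $\sqrt d$. The correct
constant is the variational one, which is also the one used in \cite{Fuk13}.
\end{remark}

\subsection{Ideas and heuristics}
We abbreviate
\[
 \gamma=\frac d\alpha,\qquad \beta=\frac{\alpha+d-2}{2\alpha},\qquad
 r(t)=t^{\frac{1-\beta}{2}},
\]
so that $0<\beta<\gamma<1$. After averaging over the traps, a path whose
occupation measure on the spatial scale $r(t)$ is $\mu$ has weight
$e^{-\Phi_t(\mu)}$, and for fixed $\mu$,
\[
 \Phi_t(\mu)\approx a_1t^\gamma+C_*\Var(\mu)\,t^\beta .
\]
This expansion is Fukushima's \cite[Lemma 1 and Proposition 1]{Fuk11}. We need no
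uniformity in $\mu$, and reprove it by dominated convergence.

The obstacle to an upper bound is that the occupation measure depends on $t$ and
may spread over a large region. However, $\Phi_t$ is concave and translation
invariant. If the path is cut into pieces of fixed rescaled duration, concavity
bounds $\Phi_t$ below by an average over the pieces, and translation invariance
makes the terms of this average independent. Only one piece then has to be
examined, and its contribution converges to an explicit Gaussian integral.
Splitting time in this way is a familiar device for exponential moments of
intersection local times; see \cite{Che10}. The point here is that it is accurate
to the second order.

For the lower bounds, a trial function bounds $\lambda_{\omega,1}$ above by a
constant plus a single Poisson integral $X$, so the shape of the potential need
not be studied. (Trial functions go back to \cite{Pas77} in this problem, and are
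used in \cite[Section 4.2]{Fuk11}.) What we need is the lower tail of $X$. Under
the law tilted by $e^{-sX}$, the fluctuations of $sX$ have order $s^{\gamma/2}$,
so Chebyshev's inequality reaches the required precision $o(s^\beta)$ only if
$\alpha>2$. Lemma~\ref{converse} shows instead that, for any nonnegative Poisson
integral, Chernoff's bound is attained up to a shift by $1/s$ and a factor linear
in $s$. Its proof applies the size bias identity for infinitely divisible laws
(see \cite{AGK19}) to a step function, in the spirit of the concentration
inequalities of Stein's method \cite{CGS11}. Asymptotic results on such lower
tails were obtained by Jain and Pruitt \cite{JP87}; we do not use them.

The remaining steps follow known lines. The reduction of $p$-th moments to
principal eigenvalues is standard (cf.\ \cite{GK00}). The passage from the first
moment to $N$, and from $N$ to the almost sure upper bound, is that of
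\cite{Fuk09,Fuk11}. The almost sure lower bound sends the particle to a favorable
region, as in \cite{Szn93,GKM00,Fuk11}. We include proofs of all these steps.

\subsection{Outline}
Section~\ref{sec-moment} contains the proof of Theorem~\ref{annealed}. The upper
and lower bounds in Theorem~\ref{Lifshitz} occupy Sections~\ref{sec-upper}
and~\ref{sec-lower}, and Theorem~\ref{quenched} is proved between them, in
Section~\ref{sec-as}. Section~\ref{appendix} states the textbook facts on Poisson
processes and Schr\"odinger semigroups that we use. The letter $c$ denotes
positive constants which may change from one occurrence to the next and do not
depend on $t$, $s$ or $\lambda$.

\section{Moment asymptotics}\label{sec-moment}
Let $\mu$ be a compactly supported probability measure on $\R^d$, with barycenter
$\bar\mu$ and variance $\Var(\mu)=\int|x-\bar\mu|^2\mu(\d x)$. For $t\ge1$ define
\begin{gather*}
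 f_{t,\mu}(y)=\int\hat v(r(t)x-y)\,\mu(\d x),\\
 X_{t,\mu}=\int V_\omega(r(t)x)\,\mu(\d x)=\int f_{t,\mu}\,\d\omega .
\end{gather*}
By \eqref{Laplace},
\[
 \Phi_t(\mu):=-\log\E_\nu[e^{-tX_{t,\mu}}]
 =\nu\int(1-e^{-tf_{t,\mu}(y)})\,\d y .
\]
In Section~\ref{sec-as} we shall also need
$m_t(\mu):=\nu\int f_{t,\mu}(y)e^{-tf_{t,\mu}(y)}\,\d y$.

\begin{lemma}\label{expansion}
For each fixed $\mu$, as $t\to\infty$,
\begin{align*}
 \Phi_t(\mu)&=a_1t^\gamma+(C_*\Var(\mu)+o(1))\,t^\beta,\\
 t\,m_t(\mu)&=\gamma a_1t^\gamma+O(t^\beta).
\end{align*}
\end{lemma}

\begin{proof}
The two quantities are $\nu\int G(tf_{t,\mu})\,\d y$ with $G(z)=1-e^{-z}$ and
$G(z)=ze^{-z}$. In both cases $|G'(z)|\le ce^{-z/2}$ for $z\ge0$. Translating
$\mu$ changes nothing, so assume that $\bar\mu=0$ and that $\mu$ is supported in
$\{|x|\le M\}$ with $M\ge1$. Put $h=r(t)t^{-1/\alpha}$. Then
$h^2=t^{\beta-\gamma}\to0$ and $h^{-\alpha}\le t$. The substitution
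$y=t^{1/\alpha}\eta$ gives
\[
 \int G(tf_{t,\mu})\,\d y=t^\gamma\int G(w_t)\,\d\eta,\qquad
 w_t(\eta)=\int\bigl(v(\eta-hx)\wedge t\bigr)\,\mu(\d x).
\]

On $\{|\eta|\le2Mh\}$ both $w_t$ and $v$ are at least $(3Mh)^{-\alpha}$, so this
set contributes $o(h^2)$ to $\int(G(w_t)-G(v))\,\d\eta$. On $\{|\eta|>2Mh\}$ the
truncation at $t$ has no effect, and $w_t\ge2^{-\alpha}v$. Since $\bar\mu=0$,
Taylor's formula shows that $|w_t-v|\le ch^2|\eta|^{-\alpha-2}$ there, and that
for each $\eta\ne0$,
\[
 h^{-2}(w_t(\eta)-v(\eta))\longrightarrow
 \frac12\int\langle x,\Hess v(\eta)\,x\rangle\,\mu(\d x).
\]
On the second set, $h^{-2}|G(w_t)-G(v)|$ is therefore dominated by the integrable
function $c|\eta|^{-\alpha-2}\exp\{-2^{-\alpha-1}v(\eta)\}$. The matrix
$\int G'(v)\Hess v\,\d\eta$ is a multiple of the identity because $v$ is radial.
Hence dominated convergence yields
\[
 \int G(w_t)\,\d\eta=\int G(v)\,\d\eta
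 +h^2\Bigl(\frac{\Var(\mu)}{2d}\int G'(v)\Delta v\,\d\eta+o(1)\Bigr).
\]
Finally, $\Delta v=\alpha(\alpha+2-d)|\eta|^{-\alpha-2}$, and polar coordinates
with $z=|\eta|^{-\alpha}$ give
\begin{gather*}
 \nu\int(1-e^{-v})\,\d\eta=a_1,\qquad \nu\int ve^{-v}\,\d\eta=\gamma a_1,\\
 \frac{\nu}{2d}\int e^{-v}\Delta v\,\d\eta=C_* .\qedhere
\end{gather*}
\end{proof}

Every upper bound in the three theorems will be derived from the next estimate.

\begin{proposition}\label{first}
$\E_\nu[u_\omega(t,0)]\le\exp\{-a_1t^\gamma-(a_2+o(1))t^\beta\}$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The functional $J_t(\mu)=\Phi_t(\mu)-\Phi_t(\delta_0)$ is invariant under
translations of $\mu$. It is concave, since $z\mapsto1-e^{-z}$ is. It is
nonnegative, since Jensen's inequality gives
$\Phi_t(\mu)\ge\int\Phi_t(\delta_x)\,\mu(\d x)=\Phi_t(\delta_0)$.

Let $L_{a,b}=(b-a)^{-1}\int_a^b\delta_{B_s}\,\d s$. As $t=r(t)^2t^\beta$,
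Brownian scaling and Fubini's theorem show that
\[
 \E_\nu[u_\omega(t,0)]
 =e^{-\Phi_t(\delta_0)}E_0\bigl[\exp\{-J_t(L_{0,t^\beta})\}\bigr].
\]
Fix $K>0$, and divide $[0,t^\beta]$ into $n=\lfloor t^\beta/K\rfloor$ intervals
of length $K$ and a remainder. Applying concavity and then dropping the
nonnegative term of the remainder, we get
\[
 J_t(L_{0,t^\beta})\ge Kt^{-\beta}\sum_{k=1}^nJ_t(L_{(k-1)K,\,kK}).
\]
By translation invariance, the $k$-th term depends only on the increments of $B$
in the $k$-th interval. The terms are thus independent and identically
distributed, and
\[
 \E_\nu[u_\omega(t,0)]\le e^{-\Phi_t(\delta_0)}
 E_0\bigl[\exp\{-Kt^{-\beta}J_t(L_{0,K})\}\bigr]^n .
\]
The last integrand is at most $1$, and Lemma~\ref{expansion} applies to $L_{0,K}$
for each path. So the expectation converges to
$Z_K=E_0[\exp\{-C_*K\Var(L_{0,K})\}]$. Using the lemma for $\delta_0$ as well,
we obtain
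\begin{equation}\label{limsup}
 \limsup_{t\to\infty}\,t^{-\beta}\bigl(\log\E_\nu[u_\omega(t,0)]+a_1t^\gamma\bigr)
 \le K^{-1}\log Z_K .
\end{equation}

The evaluation of $Z_K$ is classical. Parseval's identity for the cosine basis of
$L^2[0,K]$ gives $K\Var(L_{0,K})=\sum_{j\ge1}|\xi_j|^2$, where
\[
 \xi_j=\sqrt{\frac2K}\int_0^KB_s\cos\frac{\pi js}{K}\,\d s
 =-\frac{K}{\pi j}\sqrt{\frac2K}\int_0^K\sin\frac{\pi js}{K}\,\d B_s .
\]
Since the sines are orthogonal, the $\xi_j$ are independent centered Gaussian
vectors with covariance $2\kappa(K/\pi j)^2$ times the identity. With
$b=2K\sqrt{\kappa C_*}$, Euler's product formula gives
\[
 Z_K=\prod_{j\ge1}\Bigl(1+\frac{b^2}{\pi^2j^2}\Bigr)^{-d/2}
 =\Bigl(\frac{b}{\sinh b}\Bigr)^{d/2}.
\]
The right side of \eqref{limsup} therefore tends to $-d\sqrt{\kappa C_*}=-a_2$ as
$K\to\infty$.
\end{proof}

To reach other values of $p$ we compare $u_\omega$ with eigenvalues. The
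inequality $|y|\vee1\le(1+|x-y|)(|x|\vee1)$ implies
\begin{equation}\label{shift}
 V_\omega(x)\le(1+|x-y|)^\alpha\,V_\omega(y),\qquad x,y\in\R^d.
\end{equation}
(An infinitesimal form of this appears in \cite{Fuk13}.) As
$\E_\nu[V_\omega(0)]<\infty$, it follows that $V_\omega$ is almost surely finite
and continuous. We consider only such $\omega$. If $\tau_U$ is the exit time from
$U$, the reflection principle gives
\begin{equation}\label{exit}
 P_0(\tau_{\Lambda_t}\le t)\le2d\,e^{-t/(4\kappa)}.
\end{equation}

\begin{lemma}\label{compare}
Let $U$ be an open cube and $t\ge1$. With $c=c(d,\kappa)$, the following hold.
\begin{enumerate}
\item[(i)] $\sum_ke^{-(t+1)\lambda_{\omega,k}(U)}\le c\int_Uu_\omega(t,x)\,\d x$.
\item[(ii)] $u_\omega(t,0)\le ct^{d/2}e^{-(t-1)\lambda_{\omega,1}(\Lambda_t)}
 +2d\,e^{-t/(4\kappa)}$.
\item[(iii)] There is $x\in U$ such that
 $u_\omega(t,y)\ge e^{-(t+2^\alpha)\lambda_{\omega,1}(U)}$ whenever $|y-x|<1/t$.
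\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^U_t$ be the semigroup \eqref{FK} and $g^U_t$ its kernel. The sum in (i)
equals $\iint g^U_t(x,y)g^U_1(x,y)\,\d y\,\d x$. Now use
$g^U_1\le(4\pi\kappa)^{-d/2}$ and $S^U_t1\le u_\omega(t,\cdot)$.

For (ii), take $U=\Lambda_t$ and combine \eqref{exit} with
\[
 S^U_t1(0)\le\|g^U_1(0,\cdot)\|_2\,\|S^U_{t-1}1\|_2
 \le ct^{d/2}e^{-(t-1)\lambda_{\omega,1}(U)} .
\]

For (iii), let $\psi\ge0$ be a principal eigenfunction in $U$. By symmetry,
\[
 e^{-t\lambda_{\omega,1}(U)}\int_U\psi\,\d x=\int_U\psi\,S^U_t1\,\d x
 \le\int_U\psi(x)u_\omega(t,x)\,\d x ,
\]
so $u_\omega(t,x)\ge e^{-t\lambda_{\omega,1}(U)}$ for some $x\in U$. Let
$|y-x|<1/t$ and $\theta=(1+1/t)^\alpha$. By \eqref{shift},
$V_\omega(y+B_s)\le\theta V_\omega(x+B_s)$ along every path. Jensen's inequality
then gives $u_\omega(t,y)\ge u_\omega(t,x)^\theta$, and convexity of $z^\alpha$
gives $t\theta\le t+2^\alpha$.
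\end{proof}

\begin{proof}[Proof of Theorem~\ref{annealed}]
If $\|\phi\|_2=1$ and the integral in \eqref{var} is finite, an integration by
parts shows that this integral equals
\begin{equation}\label{square}
 d\sqrt{\kappa C_*}
 +\int\bigl|\sqrt\kappa\,\nabla\phi(x)+\sqrt{C_*}\,x\phi(x)\bigr|^2\,\d x .
\end{equation}
The second term vanishes when $\phi$ is proportional to
$\exp\{-\frac12\sqrt{C_*/\kappa}\,|x|^2\}$. This proves \eqref{var}.

The case $p=0$ is trivial, so let $p>0$. Since $0<\beta<\gamma<1$, neither
polynomial factors in $t$ nor the replacement of $pt$ by $pt+O(1)$ affects the
claimed expansion.

For the upper bound, raise Lemma~\ref{compare}(ii) to the power $p$ and apply
Lemma~\ref{compare}(i) at time $s=p(t-1)-1$. By stationarity, for large $t$,
\[
 \E_\nu[u_\omega(t,0)^p]
 \le ct^{d+pd/2}\,\E_\nu[u_\omega(s,0)]+ce^{-pt/(4\kappa)} ,
\]
and Proposition~\ref{first} gives the claim.

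For the lower bound, fix $\e>0$. A smooth cutoff of the Gaussian minimizer
provides $M>0$ and $\phi\in C_c^\infty(\Lambda_M)$ with $\|\phi\|_2=1$ such that
\begin{equation}\label{trial}
 A:=k_\phi+C_*\Var(\mu)<a_2+\e,
\end{equation}
where $k_\phi=\kappa\|\nabla\phi\|_2^2$ and $\mu=\phi^2\d x$. Inserting
$r(s)^{-d/2}\phi(\cdot/r(s))$ into the Rayleigh--Ritz formula gives
\begin{equation}\label{Ritz}
 \lambda_{\omega,1}(\Lambda_{Mr(s)})\le k_\phi s^{\beta-1}+X_{s,\mu},\qquad s\ge1.
\end{equation}
Now take $s=p(t+2^\alpha)$. By Lemma~\ref{compare}(iii),
\[
 \int_{\Lambda_{Mr(s)+1}}u_\omega(t,y)^p\,\d y
 \ge ct^{-d}\exp\{-s\lambda_{\omega,1}(\Lambda_{Mr(s)})\}.
\]
Taking expectations and using \eqref{Ritz} and Lemma~\ref{expansion}, we find
\begin{align*}
 (2Mr(s)+2)^d\,\E_\nu[u_\omega(t,0)^p]
 &\ge ct^{-d}\exp\{-k_\phi s^\beta-\Phi_s(\mu)\}\\
 &=\exp\{-a_1s^\gamma-(A+o(1))s^\beta\}.
\end{align*}
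As $\e$ is arbitrary, the theorem follows.
\end{proof}

\section{Upper bound on the integrated density of states}\label{sec-upper}
For $\lambda>0$ and $a\in\R$, put
\[
 \rho(\lambda)=\Bigl(\frac{\gamma a_1}{\lambda}\Bigr)^{\frac1{1-\gamma}},\qquad
 I_a(\lambda)=(1-\gamma)a_1\rho(\lambda)^\gamma+a\rho(\lambda)^\beta .
\]
In this notation Theorem~\ref{Lifshitz} reads
$N(\lambda)=\exp\{-I_{a_2+o(1)}(\lambda)\}$.

Each eigenvalue not exceeding $\lambda$ contributes at least $e^{-(t+1)\lambda}$
to the sum in Lemma~\ref{compare}(i). Hence, by \eqref{IDS} and stationarity,
\[
 N(\lambda)\le ce^{(t+1)\lambda}\,\E_\nu[u_\omega(t,0)],\qquad t\ge1 .
\]
Choose $t=\rho(\lambda)$, so that $t\lambda=\gamma a_1t^\gamma$. Then
Proposition~\ref{first} shows that for each $\e>0$ and all small $\lambda$,
\begin{equation}\label{N-upper}
 N(\lambda)\le\exp\{-I_{a_2-\e}(\lambda)\}.
\end{equation}
This is the upper bound in Theorem~\ref{Lifshitz}.

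We record how $I_a$ responds to a second order change of $\lambda$. Suppose that
$s\to\infty$ and
\begin{equation}\label{param}
 \lambda=\gamma a_1s^{\gamma-1}+\theta s^{\beta-1},\qquad\theta=O(1).
\end{equation}
Then
$\rho(\lambda)=s\,(1+\theta s^{\beta-\gamma}/(\gamma a_1))^{-1/(1-\gamma)}\sim s$,
and expanding the bracket to first order gives
\begin{equation}\label{rate}
 I_a(\lambda)=(1-\gamma)a_1s^\gamma+(a-\theta+o(1))\,s^\beta .
\end{equation}

\section{Almost sure asymptotics}\label{sec-as}
Define $s_t$ by $(1-\gamma)a_1s_t^\gamma=d\log t$, and set
\[
 \lambda(t,\theta)=\gamma a_1s_t^{\gamma-1}+\theta s_t^{\beta-1}
 =q_1(\log t)^{-\frac{\alpha-d}{d}}
 +\frac{\theta q_2}{a_2}(\log t)^{-\frac{\alpha-d+2}{2d}} .
\]
Theorem~\ref{quenched} asserts that
$u_\omega(t,0)=\exp\{-t\lambda(t,a_2+o(1))\}$. By \eqref{rate}, for fixed $a$ and
$\theta$,
\begin{equation}\label{balance}
 \exp\{-I_a(\lambda(t,\theta))\}=t^{-d}\exp\{(\theta-a+o(1))s_t^\beta\},
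\end{equation}
and $s_t^\beta$ is a constant times a positive power of $\log t$.

Two kinds of error are negligible. First, since $(\alpha-d+2)/(2d)<2$,
\begin{equation}\label{small}
 \lambda(t,\theta)+O((\log t)^{-2})=\lambda(t,\theta+o(1)).
\end{equation}
Second, if $t/e\le t'\le et$, then $s_{t'}/s_t=1+O(s_t^{-\gamma})$, and so
\begin{equation}\label{slow}
 \lambda(t',\theta)=\lambda(t,\theta)+O(1/s_t)=\lambda(t,\theta+o(1)).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{quenched}]
Fix $\e>0$. By \eqref{bracket}, \eqref{N-upper} and \eqref{balance},
\[
 \P_\nu\bigl(\lambda_{\omega,1}(\Lambda_t)\le\lambda(t,a_2-2\e)\bigr)
 \le2^d\exp\{-(\e+o(1))s_t^\beta\}.
\]
These probabilities have a finite sum over $t=e^n$, $n\in\N$. The Borel--Cantelli
lemma, domain monotonicity and \eqref{slow} imply that almost surely
$\lambda_{\omega,1}(\Lambda_t)\ge\lambda(t,a_2-3\e)$ for all large $t$. Insert
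this into Lemma~\ref{compare}(ii), and let $\e\downarrow0$ along a sequence.
\end{proof}

The lower bound rests on the following counterpart of \eqref{N-upper}, which is
proved in Subsection~\ref{sec-pocket}.

\begin{proposition}\label{pocket}
For each $\e>0$ and all sufficiently small $\lambda>0$,
\[
 \P_\nu\bigl(\lambda_{\omega,1}(\Lambda_{\rho(\lambda)})\le\lambda\bigr)
 \ge\exp\{-I_{a_2+\e}(\lambda)\}.
\]
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{quenched}]
\emph{Step 1: a crude bound on the potential.}
Let $b=(\alpha-d)/2$ and
\[
 W_\omega(x)=\sum_i(|x-\omega_i|\vee1)^{-(\alpha-b)} .
\]
Then $V_\omega\le W_\omega$, and the points at distance at least $D\ge1$ from $x$
contribute at most $D^{-b}W_\omega(x)$ to $V_\omega(x)$. Since $\alpha-b>d$,
formula \eqref{Laplace} gives $\E_\nu[e^{W_\omega(0)}]<\infty$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely
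$W_\omega(z)\le(d+1)\log|z|$ for all but finitely many $z\in\Z^d$. As $W_\omega$
also satisfies \eqref{shift}, almost surely
\begin{equation}\label{crude}
 \sup_{\Lambda_t}W_\omega=O(\log t).
\end{equation}

\emph{Step 2: finding a favorable cube.}
Fix $\e>0$ and $\ell>\max\{1/\gamma,3/b\}$, and put
\[
 \lambda=\lambda(t,a_2+2\e),\qquad D=(\log t)^\ell,\qquad T=t(\log t)^{-3}.
\]
For $z\in4D\Z^d\cap\Lambda_T$, let $\omega^z$ be the restriction of $\omega$ to
$z+\Lambda_{2D}$. These cubes are disjoint, so the events
\[
 F_z=\{\lambda_{\omega^z,1}(z+\Lambda_D)\le\lambda\}
\]
are independent. Deleting points lowers the eigenvalue, and $D\ge\rho(\lambda)$
for large $t$ because $\rho(\lambda)\sim s_t$. Thus Proposition~\ref{pocket} and
\eqref{balance} give $\P_\nu(F_z)\ge t^{-d}\exp\{\e s_t^\beta/2\}$ for large $t$.
There are at least $c(T/D)^d$ sites $z$, so
\[
 \P_\nu(\text{no $F_z$ occurs})
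 \le\exp\set{-c(\log t)^{-(\ell+3)d}\,e^{\e s_t^\beta/2}}.
\]
This has a finite sum over $t=e^n$. Hence, almost surely, some $F_z$ occurs for
every large $t$ of this form.

On $z+\Lambda_D$, the points deleted from $\omega$ contribute at most
$D^{-b}\sup_{\Lambda_t}W_\omega=O((\log t)^{-2})$ to the potential, and so to the
eigenvalue. Use the cube found at time $e^n$ for all $t\in[e^n,e^{n+1})$. By
\eqref{small} and \eqref{slow}, almost surely there is for every large $t$ a cube
$U$ with
\begin{equation}\label{good}
 U\subset\Lambda_{2T},\qquad\lambda_{\omega,1}(U)\le\lambda(t,a_2+3\e).
\end{equation}

\emph{Step 3: reaching the cube.}
Let $x\in U$ be the point given by Lemma~\ref{compare}(iii). Since $|x|=O(T)$ and
$T=o(t)$, the Gaussian density and \eqref{exit} show that for large $t$,
\[
 P_0(|B_T-x|<1/t,\ \tau_{\Lambda_t}>T)
 \ge P_0(|B_T-x|<1/t)-2d\,e^{-t/(4\kappa)}\ge e^{-cT}.
\]
Apply the Markov property at time $T$, together with
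$u_\omega(t-T,\cdot)\ge u_\omega(t,\cdot)$. By \eqref{crude} and \eqref{good},
\begin{align*}
 u_\omega(t,0)
 &\ge\exp\Bigl\{-cT-T\sup_{\Lambda_t}V_\omega
   -(t+2^\alpha)\lambda_{\omega,1}(U)\Bigr\}\\
 &\ge\exp\bigl\{-t\lambda(t,a_2+3\e)-O(t(\log t)^{-2})\bigr\}.
\end{align*}
Now use \eqref{small}, and let $\e\downarrow0$ along a sequence.
\end{proof}

\subsection{Proof of Proposition~\ref{pocket}}\label{sec-pocket}
Chernoff's inequality states that $\P_\nu(X\le m)\le e^{sm}\E_\nu[e^{-sX}]$ for
$s>0$. For Poisson integrals it has the following converse.

\begin{lemma}\label{converse}
Let $f\ge0$ be integrable on $\R^d$ and let $s>0$. Put $X=\int f\,\d\omega$ and
$m=\nu\int fe^{-sf}\,\d y$. Then
\[
 \P_\nu(X\le m+1/s)\ge\frac{e^{sm}\,\E_\nu[e^{-sX}]}{e+2s\nu\|f\|_1}.
\]
\end{lemma}

\begin{proof}
Let $\tilde\P$ have density $e^{-sX}/\E_\nu[e^{-sX}]$ with respect to $\P_\nu$.
Under $\tilde\P$ the process $\omega$ is Poisson with intensity
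$\nu e^{-sf(y)}\d y$, so $\tilde\E[X]=m$. Set
\[
 Q=\frac{\P_\nu(X\le m+1/s)}{e^{sm}\,\E_\nu[e^{-sX}]}.
\]
Bounding the density on the event $\{X\ge m-a\}$ gives
\begin{equation}\label{window}
 \tilde\P(m-a\le X\le m+1/s)\le e^{sa}Q,\qquad a\ge0 .
\end{equation}
Apply the Mecke formula \eqref{Mecke} under $\tilde\P$ to the indicator of
$(m,\infty)$, and then \eqref{window} with $a=f(y)$:
\begin{align*}
 \tilde\E[(X-m)^+]&=\tilde\E[X1_{\{X>m\}}]-m\,\tilde\P(X>m)\\
 &=\nu\int f(y)e^{-sf(y)}\,\tilde\P(m-f(y)<X\le m)\,\d y\\
 &\le\nu\|f\|_1\,Q .
\end{align*}
Since $\tilde\E[X]=m$, we have $\tilde\E|X-m|=2\tilde\E[(X-m)^+]$. Markov's
inequality and \eqref{window} with $a=1/s$ now give
\[
 1\le\tilde\P(|X-m|\le1/s)+s\,\tilde\E|X-m|\le(e+2s\nu\|f\|_1)\,Q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pocket}]
Take $\phi$, $\mu$, $M$ and $A<a_2+\e$ as in \eqref{trial}. The function
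$s\mapsto m_s(\mu)$ is continuous by dominated convergence, and tends to $0$ by
Lemma~\ref{expansion}. So every small $\lambda>0$ can be written as
\[
 \lambda=k_\phi s^{\beta-1}+m_s(\mu)+1/s ,
\]
and then $s\ge1/\lambda\to\infty$ as $\lambda\downarrow0$. By
Lemma~\ref{expansion}, this $\lambda$ has the form \eqref{param} with some
$\theta=O(1)$. In particular $\rho(\lambda)\sim s$, so that
$\rho(\lambda)\ge Mr(s)$ for small $\lambda$. Since
$\|f_{s,\mu}\|_1=\|\hat v\|_1$, inequality \eqref{Ritz} and Lemma~\ref{converse}
give
\begin{align*}
 \P_\nu\bigl(\lambda_{\omega,1}(\Lambda_{\rho(\lambda)})\le\lambda\bigr)
 &\ge\P_\nu\bigl(X_{s,\mu}\le m_s(\mu)+1/s\bigr)\\
 &\ge cs^{-1}\exp\{s\,m_s(\mu)-\Phi_s(\mu)\}.
\end{align*}
By Lemma~\ref{expansion}, \eqref{param} and \eqref{rate},
\begin{align*}
 \Phi_s(\mu)-s\,m_s(\mu)&=\Phi_s(\mu)+k_\phi s^\beta+1-s\lambda\\
 &=(1-\gamma)a_1s^\gamma+(A-\theta+o(1))s^\beta=I_{A+o(1)}(\lambda).
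\end{align*}
As $A<a_2+\e$, the proposition follows.
\end{proof}

\section{Lower bound on the integrated density of states}\label{sec-lower}
Take $R=\rho(\lambda)$ in \eqref{bracket}. By Proposition~\ref{pocket}, for each
$\e>0$ and all small $\lambda$,
\[
 N(\lambda)\ge(2\rho(\lambda))^{-d}\exp\{-I_{a_2+\e}(\lambda)\}
 \ge\exp\{-I_{a_2+2\e}(\lambda)\}.
\]
Together with \eqref{N-upper}, this proves Theorem~\ref{Lifshitz}.\qed

\section{Appendix}\label{appendix}
Here are the standard facts used above.

\subsection*{Poisson point processes}
See \cite[Chapters 3 and 4]{LP18}. Let $\omega$ be a Poisson process on $\R^d$
whose intensity is a Radon measure $\Pi$. For measurable $f$ of constant sign,
\begin{equation}\label{Laplace}
 \E\Bigl[\exp\Bigl\{\int f\,\d\omega\Bigr\}\Bigr]
 =\exp\Bigl\{\int(e^{f}-1)\,\d\Pi\Bigr\}.
\end{equation}
This formula for $f\le0$ determines the law of $\omega$. Now let $f\ge0$ be
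$\Pi$-integrable and $X=\int f\,\d\omega$. It follows from \eqref{Laplace} that
weighting the law by $e^{-sX}$, $s>0$, and normalizing produces the Poisson
process with intensity $e^{-sf}\d\Pi$. The Mecke formula
\cite[Theorem 4.1]{LP18} gives, for measurable $F\ge0$,
\begin{equation}\label{Mecke}
 \E[XF(X)]=\int f(y)\,\E[F(X+f(y))]\,\Pi(\d y).
\end{equation}

\subsection*{Schr\"odinger semigroups}
See \cite[Chapters 1 and 3]{Szn98}. Let $U$ be an open cube and let $V\ge0$ be
continuous on $\R^d$. The Dirichlet operator $-\kappa\Delta+V$ in $U$ has
discrete spectrum. Its lowest eigenvalue has a nonnegative eigenfunction, and
equals the infimum of $\int(\kappa|\nabla\phi|^2+V\phi^2)\,\d x$ over
$\phi\in C_c^\infty(U)$ with $\|\phi\|_2=1$. The associated self-adjoint
semigroup on $L^2(U)$ is
\begin{equation}\label{FK}
 S^U_t\phi(x)=E_x\Bigl[\phi(B_t)\exp\Bigl\{-\int_0^tV(B_s)\,\d s\Bigr\}
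 1_{\{\tau_U>t\}}\Bigr].
\end{equation}
It has a symmetric kernel, bounded above by the transition density of $B$.

\subsection*{The integrated density of states}
For the existence of the limit \eqref{IDS}, see \cite{KM82} or
\cite[Chapter VI]{CL90}. The cube $\Lambda_{nR}$ contains $n^d$ disjoint
translates of $\Lambda_R$, and by the min--max principle its eigenvalue counting
function is at least the sum of theirs. Letting $n\to\infty$ gives, for all
$R,\lambda>0$,
\begin{equation}\label{bracket}
 N(\lambda)\ge(2R)^{-d}\,\P_\nu\bigl(\lambda_{\omega,1}(\Lambda_R)\le\lambda\bigr).
\end{equation}

\end{document}
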